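# Satisfiability of the probabilistic μ-calculus with non-recurrent quantitative until is EXPTIME-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Song, Wang and Zhang proved that satisfiability of PμTL, the μ-calculus with probabilistic next operators, is in 2EXPTIME. The optimal bound for that logic is EXPTIME, whereas adding the until and release operators of PCTL makes the problem undecidable. We show that they can be added without leaving EXPTIME under one restriction: an until or release with a threshold strictly between 0 and 1 must not occur in a position that is evaluated repeatedly along a path. This holds for both finite and countable Markov chains. We also show that satisfiability of CTL\* with almost-sure and positive-probability path quantifiers is 2EXPTIME-complete, improving a 3-NEXPTIME ∩ co-3-NEXPTIME bound.

## 1. Results

Markov chains are countable and have real transition probabilities. The logic μPCTL, that is, PCTL with fixpoints (cf. [2]), has the syntax

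$$\varphi::=\top\mid\bot\mid a\mid\neg a\mid Z\mid\varphi\wedge\varphi\mid\varphi\vee\varphi\mid \mathsf X^{\sim p}\varphi\mid\varphi\,\mathsf U^{\sim p}\varphi\mid\varphi\,\mathsf R^{\sim p}\varphi\mid\mu Z.\varphi\mid\nu Z.\varphi .$$

Here ∼ is > or ≥, and p ∈ [0,1] is a rational written in binary. The operators have their usual meaning, as in [1]. We write F for ⊤U and G for ⊥R. Subformulas with the trivial thresholds ≥0 and >1 are replaced by ⊤ and ⊥. PμTL is the fragment without U and R.

An occurrence of U or R is *quantitative* if 0 < p < 1. A *core* formula has no quantitative U or R. A closed formula is **non-recurrent** if no quantitative U or R occurs

- in the body of a fixpoint,
- in the left argument of a U, or
- in the right argument of an R.

Thresholds on X are unrestricted, and fixpoint variables may occur under non-quantitative U and R. Quantitative operators may be nested to any depth through the remaining positions. For example,

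$$\mathsf G^{\ge1/2}\neg a\ \wedge\ \mathsf F^{\ge1/2}\big(a\wedge(b\,\mathsf U^{>1/3}c)\big)\ \wedge\ \nu Z.(\mathsf X^{>0}a\wedge \mathsf X^{\ge1}Z)$$

is non-recurrent. It is satisfiable, but has no finite model.

### Best previous results

- Satisfiability of PμTL was placed in 2EXPTIME in [1]; see also Chakraborty and Katoen [4]. The optimal EXPTIME bound follows from Cîrstea, Kupke and Pattinson [3]. Hausmann and Schröder [5] extended it to polynomial next-step modalities. These logics have only next-step probability operators.
- General and finite satisfiability of qualitative PCTL are EXPTIME-complete (Brázdil, Forejt, Křetínský and Kučera [6]). That logic has no fixpoints and only the thresholds 0 and 1.
- Fournier and Gimbert [7] combined the path quantifiers ∃, ∀, P<sup>>0</sup> and P<sup>=1</sup>. Their bounds are NEXPTIME ∩ co-NEXPTIME for the CTL version, 3-NEXPTIME ∩ co-3-NEXPTIME for the CTL\* version, and 3EXPTIME for qualitative PCTL\*.
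- Several quantitative F/G-fragments of PCTL are decidable [8, 9]. They contain neither general until nor fixpoints. Some allow quantitative operators under G and are incomparable with our fragment.
- General and finite satisfiability of full PCTL are undecidable (Chodil and Kučera [10]). The hard formulas put quantitative path constraints under G<sup>≥1</sup>.

### What is new

**Theorem 1.** *Satisfiability and finite satisfiability of non-recurrent μPCTL formulas are EXPTIME-complete.*

This logic contains PμTL, qualitative PCTL, the CTL version of [7], and all PCTL formulas whose U and R operators are not nested in one another. It is strictly more expressive than PμTL, even on finite chains, since PμTL cannot express F<sup>≥1/2</sup>a [1]. To my knowledge, even its decidability was not known. By [10], the restriction cannot simply be dropped.

A *polynomial modality* $\mathsf X^\theta(\varphi_1,\dots,\varphi_k)$ says that the one-step probabilities of $\varphi_1,\dots,\varphi_k$ satisfy θ. Here θ is a rational polynomial inequality whose solution set is upward closed in $[0,1]^k$. The next theorem adds qualitative until and release to the probabilistic logic of [5].

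**Theorem 2.** *Satisfiability and finite satisfiability of core formulas with polynomial modalities are EXPTIME-complete.*

**Theorem 3.** *Satisfiability of CTL\*[∃, ∀, P<sup>>0</sup>, P<sup>=1</sup>] is 2EXPTIME-complete. In particular, satisfiability of qualitative PCTL\* is in 2EXPTIME.*

### Method and credit

We translate formulas into finite systems whose runs are tree-shaped Markov chains.

Section 3 decides whether such a system has an accepting run. It adapts the jumping game and the use of inner regularity from Bojańczyk, Gimbert and Kelmendi [11], who work on the fair binary tree. Our transition probabilities are constrained but may tend to 0. We therefore compare leakage with progress, as is done for limit-sure reachability [12].

Section 4 adds exact thresholds, using flow equations as in multi-objective model checking [13]. Berthon, Katoen and Winkler [14] alternate geometric restriction with parity pruning. Their algorithm for non-strict thresholds is exponential in the number of states, which would cost us a second exponential. We avoid this by a relative-interior argument. Objectives under sure constraints are also studied in [15, 16], and I claim no priority for special cases of Section 4 concerning ordinary Markov decision processes.

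Sections 5–7 give the translations. Nested thresholds are made linear by an averaging argument, which is where non-recurrence is used.

## 2. Standard tools

**Evaluation game** [3, 17]. Suppose that each variable $Z_i$ has a unique binder $\eta Z_i.\beta_i$. Number the variables so that i < j whenever the binder of $Z_j$ is a subformula of $\beta_i$. Positions are pairs (state, subformula). A binder moves to its variable, and $Z_i$ moves to $\beta_i$.

Every other connective is a monotone operator O on sets of states. At $(t,O(\psi_1,\dots,\psi_k))$, Eve chooses sets with $t\in O(S_1,\dots,S_k)$, and Adam moves to some $(t',\psi_i)$ with $t'\in S_i$. A stuck player loses. Eve wins an infinite play if the least-numbered variable seen infinitely often is a ν-variable. For closed ψ, she wins from (t, ψ) iff ψ holds at t.

**Invariance.** Truth is preserved by unfolding a chain into a tree, and by identifying nodes with isomorphic subtrees.

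**Games and automata.** Finite parity games are positionally determined, and their winning regions are given by the usual nested fixpoint [17]. A Büchi word automaton with m states has an equivalent deterministic parity automaton with $2^{O(m\log m)}$ states and O(m) priorities [18].

**Real arithmetic.** Sentences over the reals with at most two quantifier blocks are decidable in exponential time [19].

**Convexity** [20, Theorems 6.3, 6.6, 19.3]. In finite dimension, a convex set and its closure have the same relative interior. A linear map sends the relative interior of a convex set onto that of its image. Linear images of polyhedra are closed.

**Inner regularity.** In a countable tree-shaped chain, every Borel set of branches contains closed sets of arbitrarily nearly the same probability.

## 3. Systems and accepting runs

A *system* consists of the following data.

- A finite set V of states, with successor sets E(v) ⊆ V.
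- For each v, a set D(v) of distributions ρ on E(v). It is defined by a conjunction of rational polynomial equations and strict or weak inequalities in the masses ρ(I) of listed sets I ⊆ V.
- Priority functions $\Omega_0,\dots,\Omega_r:V\to\{0,\dots,d\}$ and a set M ⊆ V of marked states.
- Sets $N_0=V,N_1,\dots,N_s\subseteq V$ such that

$$v\in N_j,\ \rho\in D(v)\quad\Longrightarrow\quad\rho(N_j)>0.\tag{1}$$

The system is *linear* if its polynomials have degree at most one, and *total* if every D(v) is nonempty. Its *width* w is a bound on d, r, s and the length of each conjunction, not counting the listings of the sets I. *Efficiently* means in time $(2|V|)^{\mathrm{poly}(w)}$. Restricting to S ⊆ V means keeping only the states in S and the distributions supported in S.

A *run* is a tree-shaped Markov chain, with positive edge probabilities, whose nodes are labelled by states. At a node labelled v, the distribution of the next label must belong to D(v). Several children may have the same label. A run is *regular* if it is finitely branching and has finitely many subtrees up to isomorphism.

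A set C ⊆ V is *good* if it meets M and $\max\Omega_i(C)$ is even for every i. A branch is good if the set Inf of labels it visits infinitely often is good. A run is *accepting* if:

- **(S)** on every branch, $\max\Omega_0(\mathrm{Inf})$ is even;
- **(A)** almost every branch is good;
- **(P)** for every j and every node labelled in $N_j$, the probability of staying in $N_j$ forever from that node is positive.

**Lemma 1.**

(a) A run is accepting iff the subtrees at all children of its root are accepting.

(b) In an accepting run, replacing the subtrees at an antichain of nodes by accepting runs with the same root labels gives an accepting run.

(c) In a linear system, every countable *mixture* of accepting runs with the same root label is an accepting run. A mixture identifies the roots and scales their outgoing probabilities by positive weights summing to 1.

*Proof.* Conditions (S) and (A) depend only on tails of branches, so they are preserved in each case. In (a), condition (P) at the root follows from (1).

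In (b), consider an unreplaced node labelled in $N_j$. If it has a path inside $N_j$ to the antichain, apply (P) in the new subtree there. Otherwise its branches that stay in $N_j$ are unchanged.

For (c), linear equations and inequalities, including strict ones, survive countable convex combinations. Now use (a). ∎

### Pruning

Let T be a run, K a nonempty closed set of its branches, and 0 < ε < 1. We define a tree T[K, ε] with leaves. Its inner nodes are the nodes on branches of K. Consider a child of an inner node of depth k. If the child is not inner, it becomes a leaf. If it is inner, move the fraction $\varepsilon2^{-k-1}$ of its incoming probability to a new sibling leaf with the same label.

**Lemma 2.** The infinite branches of T[K, ε] are exactly those of K, and each Borel subset of K keeps at least the fraction 1−ε of its probability. Each inner node keeps its next-label distribution and has a leaf child with each label in its support. Every root-to-leaf label sequence also occurs from the root of T.

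*Proof.* Since K is closed, it contains every branch consisting of inner nodes. Probabilities on K are multiplied by $\prod_k(1-\varepsilon2^{-k-1})\ge1-\varepsilon$. The rest is immediate. ∎

### End components

For v, u ∈ C ⊆ V, write $v\to_C u$ if

$$\forall\eta>0\ \ \exists\rho\in D(v):\quad \rho(V\setminus C)<\eta\,\rho(u).$$

A nonempty set C is an *end component* if every state of C has a nonempty $\to_C$-path to every state of C.

**Lemma 3.**

(a) In any run, Inf is almost surely an end component.

(b) Let C be an end component of a total system, v ∈ C and ε > 0. Some run from v, with probability at least 1−ε, stays in C and has Inf = C.

*Proof.* (a) Let $\rho_k$ be the next-label distribution at time k. We use Lévy's conditional Borel–Cantelli lemma: almost surely, adapted events occur infinitely often iff their one-step conditional probabilities have infinite sum.

Almost surely on {Inf = C}, we thus have $\sum_k\rho_k(V\setminus C)<\infty$. Also, for each step v, u taken infinitely often, the sum of $\rho_k(u)$ over the visits to v is infinite. Hence no η > 0 satisfies ρ(V∖C) ≥ ηρ(u) throughout D(v), which means that $v\to_Cu$. The steps taken infinitely often connect all of C.

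(b) Fix a target g ∈ C and η > 0. For u ∈ C, let u′ be the next state on a shortest nonempty $\to_C$-path from u to g. In order of increasing path length, choose $\rho_u\in D(u)$ such that

$$\rho_u(V\setminus C)<\eta\,\pi_u,\qquad\text{where}\quad \pi_u=\begin{cases}\rho_u(u')&\text{if }u'=g,\\ \rho_u(u')\,\pi_{u'}&\text{otherwise.}\end{cases}$$

Use these distributions until a step enters g or leaves C. From u, this phase ends without a second step from u with probability at least $\pi_u$. The expected number of steps from u is therefore at most $1/\pi_u$. So the phase ends almost surely, and it leaves C with probability at most |C|η.

Perform such phases with targets cycling through C and with parameters satisfying $|C|\sum_k\eta_k\le\varepsilon$. After leaving C, continue arbitrarily. ∎

**Lemma 4.** The following can be done efficiently.

(a) Decide whether some ρ ∈ D(v) is supported in a given set and gives positive mass to each of at most w+1 given sets.

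(b) Decide whether $v\to_Cu$.

(c) Compute the union of the good end components contained in a given set.

*Proof.* Questions (a) and (b) involve the masses of k = O(w) sets. By Carathéodory's theorem, distributions with at most k+1 support points suffice. There are finitely many such supports, so in (b) a single support must work for arbitrarily small η, and hence for all η. Enumerate the supports. Each gives a real sentence of length poly(w) with at most two quantifier blocks.

For (c), process a nonempty set C recursively.

- If C is not an end component, discard it if it is a singleton. Otherwise recurse on the strongly connected components of $\to_C$.
- If C is an end component disjoint from M, discard it.
- If C is an end component meeting M and some $\max\Omega_i(C)$ is odd, delete the states attaining that maximum and recurse.
- Otherwise output C.

If C′ ⊆ C, then $\to_{C'}$ is contained in $\to_C$. So every good end component survives inside an output set. The processed sets are distinct, and any two are nested or disjoint. Hence there are at most 2|V| of them. ∎

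### Nonemptiness

**Proposition 5.** The set of states that have an accepting run can be computed efficiently. If r = s = 0, each such state has a regular accepting run.

*Proof.* Call a run from v *promising* if, for each j with $v\in N_j$, the good branches that stay in $N_j$ have positive probability. Accepting runs are promising.

Consider the following game. At v, Eve chooses a promising run from v, and loses if there is none. Adam chooses a non-root node t. Play continues from the label of t. The priority m(t) of the round is the maximum of $\Omega_0$ on the path to t, including t but excluding the root. Eve wins if the largest priority occurring infinitely often is even. Only the set of pairs (label of t, m(t)) offered by a run matters, so this is a finite parity game.

*If v has an accepting run, Eve wins from v.* She plays that run and thereafter the subtree at Adam's node. She wins by (S).

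*If Eve wins from v, then v has an accepting run.* Fix a positional winning strategy $u\mapsto T_u$ on her winning region. For each j with $u\in N_j$, choose a closed set of positive probability consisting of good branches of $T_u$ that stay in $N_j$. Let $K_u$ be the union of these finitely many sets, and call $T_u[K_u,1/2]$ the *block* of u. Start with the block of v and repeatedly replace each leaf by the block of its label. We check the three conditions.

- A branch that eventually stays in one block is good. A branch through infinitely many blocks describes a play consistent with Eve's strategy. This gives (S).
- There are finitely many kinds of block, and each is never left with positive probability, because $N_0=V$. So almost every branch eventually stays in one block. This gives (A).
- By (1) and Lemma 2, every node labelled in $N_j$ has a child labelled in $N_j$ that is the root of a block. This gives (P).

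If r = s = 0, use finite blocks instead. Choose a non-root node of $T_u$ labelled in M, and keep its proper ancestors as inner nodes. Make all their other children leaves, and merge sibling leaves with equal labels. The resulting run is regular and satisfies (S) as before. Every block exits at a marked state with probability bounded away from 0, which gives (A). Condition (P) is trivial.

*Solving the game.* Let $\Phi(Y_0,\dots,Y_d)$ be the set of states having a promising run in which each non-root node t is labelled in $Y_{m(t)}$. Eve's winning region is

$$\eta_dY_d.\ \cdots\ \eta_0Y_0.\ \Phi(Y_0,\dots,Y_d),$$

where $\eta_m$ is ν for even m and μ for odd m. Iteration uses at most $(|V|+1)^{d+1}$ evaluations of Φ.

To evaluate Φ, form the system on V × {0,…,d} in which (v, m) has the distributions of D(v), transported along $u\mapsto(u,\max(m,\Omega_0(u)))$. Acceptance is inherited from the first coordinate. By repeated deletion using Lemma 4(a), compute the largest set $S\subseteq\{(u,m):u\in Y_m\}$ on which the restriction is total.

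Let $L_j$ be the set of states having a run in this restriction whose good branches staying in $N_j$ have positive probability. By Lemma 3, a state is in $L_j$ iff it has a path inside $N_j$ to a good end component contained in $N_j$. Each step of this path must have positive probability under some allowed distribution. So Lemma 4 computes $L_j$.

Finally, $v\in\Phi(Y_0,\dots,Y_d)$ iff some distribution of (v, 0) is supported in S and gives positive mass to $L_j$ for every j with $v\in N_j$. For sufficiency, split a child into several copies if it has to serve several j. Lemma 4(a) decides this condition. ∎

## 4. Exact thresholds

Consider a linear system with an initial state $v_0$. Suppose that its states are coloured so that the colour is eventually constant on every infinite E-path. The *outcome* o(T) of a run T is the distribution of this final colour.

A *threshold constraint* consists of colour sets W ⊆ H and a threshold ∼p. An outcome o satisfies it if

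$$o(H)=0\quad\text{or}\quad o(W)\sim p\cdot o(H).$$

Given a list of such constraints, a *solution* is an accepting run from $v_0$ whose outcome satisfies them all. The instance is *simple* if r = s = 0 and the colour is constant on every E-path starting in M.

**Proposition 6.** The existence of a solution is decidable in time $(2|V|)^{\mathrm{poly}(w)}$ times a polynomial in the length of the constraint list. A simple instance that has a solution has a regular one.

*Proof.* Using ρ(V) = 1, write each condition of D(v) as ℓ(ρ) > 0, ℓ(ρ) ≥ 0 or ℓ(ρ) = 0, with ℓ homogeneous and linear.

**Step 1: flows.** Take nonnegative variables $x_{vu}$ for u ∈ E(v), and $z_v$ for v ∈ V. Write $x_v=(x_{vu})_u$. Define the polyhedron $\mathcal P^+$ by the equations

$$[v=v_0]+\sum_u x_{uv}=z_v+\sum_u x_{vu}\qquad(v\in V)\tag{2}$$

together with $\ell(x_v)=0$ for each equation of D(v) and $\ell(x_v)\ge0$ for each inequality. Summing (2) gives $\sum_vz_v=1$. Let o(z) be the induced distribution on colours.

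Let $\mathcal P$ be the part of $\mathcal P^+$ where z vanishes outside M. Let $\mathcal P^*$ be the part of $\mathcal P$ where o(z)(W) ≥ p·o(z)(H) for every threshold constraint.

We define three kinds of *slack*, and what it means for a run to *use* one.

| Slack | The run uses it if |
|---|---|
| $x_{vu}$, for u ∈ E(v) | some node labelled v has a child labelled u |
| $\ell(x_v)$, for an inequality of D(v) not also imposed as an equation | some node labelled v has ℓ(ρ) > 0 |
| $z_v$, for v ∈ M | v ∈ Inf with positive probability |

**Claim.** For every accepting run T from $v_0$, some point of $\mathcal P$ has outcome o(T). If T uses a slack f, the point can be chosen with f > 0.

A bounded stopping time τ in T gives a point of $\mathcal P^+$. Let $x_{vu}$ be the expected number of steps from v to u before τ, and let z be the distribution of the label at τ. Equation (2) counts arrivals and departures. The other conditions hold because $x_v$ is a nonnegative combination of members of D(v).

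For each k, define a bounded stopping time $\tau_k\ge k$ as follows. If $f=z_v$, choose k′ such that v is visited during [k, k′] with probability at least Pr(v ∈ Inf)/2, and stop at the first such visit. In the other cases put k′ = k. If the run has not stopped by time k′, stop at the next visit to M, or at a deadline if that comes first. By (A), the deadline can be chosen so that the probability of stopping outside M is below 1/k.

The resulting points satisfy z(V∖M) → 0 and o(z) → o(T). If T uses f, they also satisfy f ≥ δ for some fixed δ > 0 and all large k. The image of the polyhedron $\mathcal P^+\cap\{f\ge\delta\}$ under the map (x, z) ↦ (o(z), z(V∖M)) is closed. It therefore contains (o(T), 0). If no slack is specified, use $\mathcal P^+$ itself. This proves the Claim.

**Step 2: the algorithm.** Repeatedly apply the first of the following rules that has an effect.

1. Restrict to the states having an accepting run. Reject if $v_0$ is removed.
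2. Unmark the states that lie in no good end component.
3. Reject if $\mathcal P^*$ is empty.
4. If a slack vanishes on all of $\mathcal P^*$, eliminate it. According to its kind, delete the edge, add the equation ℓ = 0 to D(v), or unmark v.
5. If a strict threshold constraint has o(z)(W) = p·o(z)(H) on all of $\mathcal P^*$, unmark all states with colour in H.

Accept when no rule has an effect.

Each change removes a state or a slack, so there are polynomially many rounds. The width stays polynomial in w. Proposition 5, Lemma 4 and linear programming give the time bound.

**Step 3: rejection is correct.** We show that a solution T remains a solution after each rule. For rules 1 and 2, this follows from Lemmas 1(a) and 3(a).

The points supplied by the Claim lie in $\mathcal P^*$. So rule 3 does not reject, and T does not use any slack eliminated by rule 4.

In rule 5, the Claim gives o(T)(W) = p·o(T)(H). Since the constraint is strict, o(T)(H) = 0. Hence the states being unmarked are almost surely visited only finitely often.

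**Step 4: acceptance is correct.** Every accepting run of the final system is accepting in the original one, so we work in the final system. It is total by rule 1.

By averaging finitely many points of $\mathcal P^*$, choose $(x^*,z^*)\in\mathcal P^*$ at which all slacks are positive and all threshold constraints hold. This is possible by rules 4 and 5: each strict constraint either holds strictly somewhere on $\mathcal P^*$ or has o(z)(H) = 0 throughout $\mathcal P$.

Let $\mathcal P^\circ$ be the set of points of $\mathcal P$ with all slacks positive. It is nonempty, so it is dense in $\mathcal P$ and contained in its relative interior. Hence $o(z^*)$ lies in the relative interior of $o(\mathcal P)$.

Let O be the set of outcomes of accepting runs from $v_0$. It is convex by Lemma 1(c), and $O\subseteq o(\mathcal P)$ by the Claim. We show that O is dense in $o(\mathcal P)$. It then contains the relative interior of $o(\mathcal P)$, and so contains $o(z^*)$, as required.

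Fix $(x,z)\in\mathcal P^\circ$ and ε > 0. Each v ∈ M lies in a good end component C, and all states of C have the same colour. Take a run from Lemma 3(b), prune it to a closed subset of {Inf = C} of probability close to 1, and attach accepting runs at the leaves. The result is accepting; condition (P) follows from (1) and the leaf children in Lemma 2. We thus obtain an accepting run $T_v^\circ$ from v whose final colour is that of v with probability at least 1−ε.

Put

$$y_v=z_v+\sum_ux_{vu},\qquad\lambda_v=z_v/y_v,\qquad\rho_v=x_v\Big/\sum_ux_{vu}.$$

The denominators are positive. Moreover $\rho_v\in D(v)$: all slacks are positive, and no strict inequality is also imposed as an equation, since D(v) ≠ ∅.

Consider the process that starts at $v_0$ and, at v, stops with probability $\lambda_v$ and otherwise moves according to $\rho_v$. Its transition matrix is $Q_{vu}=x_{vu}/y_v$. Equation (2) reads y = e + yQ, where e is the unit vector of $v_0$. Hence $\sum_keQ^k\le y$. So the process stops almost surely, and it stops at v with probability at most $y_v\lambda_v=z_v$. Since z sums to 1, the stopping distribution is exactly z.

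Let $T_v^0$ be any accepting run from v. Let $T_v^{k+1}$ be the mixture of

- $T_v^\circ$, with weight $\lambda_v$ (omitted if $\lambda_v=0$), and
- the run with root v, distribution $\rho_v$ and subtrees $T_u^k$, with weight $1-\lambda_v$.

These runs are accepting by Lemma 1. For large k, the outcome of $T_{v_0}^k$ is within 2ε of o(z) in total variation. This proves density.

**Step 5: simple instances.** Repeat Step 4 with O the set of outcomes of *regular* accepting runs. By Proposition 5, both $T_v^0$ and $T_v^\circ$ can be chosen regular, because any accepting run from a marked state can serve as $T_v^\circ$. All remaining operations are finite and preserve regularity. ∎

## 5. Core formulas

In this section polynomial modalities are allowed, with $\mathsf X^{\sim p}$ as a special case. We measure size with repeated subformulas shared. On all countable chains,

$$\begin{aligned}
\beta\,\mathsf U^{>0}\gamma&\equiv\mu Z.\big(\gamma\vee(\beta\wedge \mathsf X^{>0}Z)\big),\\
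\beta\,\mathsf R^{\ge1}\gamma&\equiv\nu Z.\big(\gamma\wedge(\beta\vee \mathsf X^{\ge1}Z)\big),\\
\beta\,\mathsf R^{>0}\gamma&\equiv\mu Z.\big(\mathsf G^{>0}\gamma\vee(\gamma\wedge(\beta\vee \mathsf X^{>0}Z))\big).
\end{aligned}\tag{3}$$

So, at linear cost, the only unbounded path operators in a core formula are U<sup>≥1</sup> and G<sup>>0</sup>.

**Proposition 7.** Let Ψ be a set of closed core formulas of total size n. In time $2^{\mathrm{poly}(n)}$ one can construct a system of width poly(n), with M = V, whose states carry a valuation of the propositions and a set Γ of formulas, such that:

(a) in an accepting run, every formula of Ψ ∩ Γ holds at the corresponding node;

(b) every tree-shaped chain can be labelled as an accepting run, with its own valuations, so that Ψ ∩ Γ is at each node the set of true formulas of Ψ.

The system is linear if all next-step modalities have the form $\mathsf X^{\sim p}$. If Ψ has no U or R, then r = s = 0.

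*Proof.* **Construction.** The *step edges* are the pairs $(\psi,\psi_i)$ for subformulas $\psi=\mathsf X^\theta(\psi_1,\dots,\psi_k)$, and the pairs (ψ, ψ) for U- and G-subformulas ψ. A *letter* specifies:

- a valuation and a set Γ of subformulas;
- a set I of step edges, regarded as arriving from the parent;
- a disjunct of each disjunction in Γ;
- which U-formulas in Γ are *postponed*.

Its *local edges* start at formulas in Γ. They lead from a conjunction to both conjuncts, from a disjunction to the chosen disjunct, from a binder to its variable, and from $Z_i$ to $\beta_i$. They also lead from G<sup>>0</sup>γ to γ, and from βU<sup>≥1</sup>γ to β if it is postponed and to γ otherwise.

A *trace* along a sequence of letters is an infinite path through pairs (position, formula in Γ), starting anywhere. It follows local edges within a position, and step edges from the set I of the next position. A trace is *bad* if it visits variables infinitely often and the least-numbered variable visited infinitely often is a μ-variable.

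We admit only letters satisfying the following: ⊥ ∉ Γ; the literals in Γ agree with the valuation; Γ contains the targets of all local edges and all edges in I; and there is no bad trace of local edges alone.

A Büchi automaton with poly(n) states detects bad traces. It guesses a μ-variable $Z_i$ and a trace suffix avoiding lower-numbered variables, and checks that $Z_i$ recurs. Determinize and complement it, keeping only reachable states. The language is independent of finite prefixes, so every state accepts the same language.

A system state is a letter together with a state of this deterministic automaton. Successors update the automaton state, and $\Omega_0$ is its priority. Write [e] for the set of states whose I contains e. The conditions defining D(v) are:

- $\theta\big(\rho[(\psi,\psi_1)],\dots,\rho[(\psi,\psi_k)]\big)$ for each $\psi=\mathsf X^\theta(\psi_1,\dots,\psi_k)\in\Gamma$;
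- ρ[(ψ, ψ)] = 1 for each postponed ψ;
- ρ[(ψ, ψ)] > 0 for each G-formula ψ ∈ Γ.

Each U-formula contributes a priority function $\Omega_i$ with i ≥ 1, equal to 1 where that formula is postponed and 2 elsewhere. Each G-formula ψ contributes the set $N_\psi=[(\psi,\psi)]$. Condition (1) holds, since ψ ∈ Γ throughout $N_\psi$.

**Proof of (a).** In the evaluation game, Eve stays at positions (t, ψ) with $\psi\in\Gamma_t$. At Boolean connectives she follows the local edges. At X she offers, for each argument, the children receiving the corresponding step edge.

At a U-formula she follows all paths from t until the formula is first not postponed. She offers the nodes where it is postponed for the left argument, and the endpoints for the right argument. This move is legal by (A).

At a G-formula ψ she offers t and all nodes reachable from t through children in $N_\psi$. This move is legal by the one-step condition and (P).

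Every infinite play expands to a trace with the same sequence of variables. By (S) this trace is not bad, so Eve wins.

**Proof of (b).** We use the signatures of Streett and Emerson [21]. For a tuple α of ordinals, one per variable, define an environment $e_\alpha$ in the order of the variables. Given the earlier values, let $f_i$ be the monotone map defined by $\beta_i$. For a ν-variable, $e_\alpha(Z_i)$ is the greatest fixpoint of $f_i$. For a μ-variable, it is the approximant $f_i^{\alpha_i}$, where $f^\xi=\bigcup_{\zeta<\xi}f(f^\zeta)$.

Write $\psi^\alpha$ for the set defined by ψ under $e_\alpha$. Let sig(t, ψ) be the lexicographically least α with $t\in\psi^\alpha$. Put ψ into $\Gamma_t$ when this exists. For closed ψ, this means exactly that ψ holds at t.

For $\psi\in\Gamma_t$ with signature α, make the following choices.

- For a disjunction, choose a disjunct true at t under $e_\alpha$.
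- For X, give the edge $(\psi,\psi_i)$ to the children in $\psi_i^\alpha$.
- For βU<sup>≥1</sup>γ, postpone iff $t\notin\gamma^\alpha$. In that case $t\in\beta^\alpha$ and all children lie in $\psi^\alpha$; give (ψ, ψ) to all of them.
- For G, give (ψ, ψ) to the children t′ with sig(t′, ψ) ≤ α.

*No trace is bad.* Signatures do not increase along edges whose source is neither a binder nor a variable. The edge from the binder of $Z_j$ does not increase the first j−1 coordinates, since it suffices to change $\alpha_j$. The edge from $Z_j$ to $\beta_j$ does not increase the signature. If $Z_j$ is a μ-variable, this edge strictly decreases the first j coordinates, by the definition of approximants.

Suppose $Z_i$ is the least-numbered variable recurring on a trace. Returning to its binder requires passing a lower-numbered variable. So eventually only binders with index above i occur. From then on the first i coordinates never increase lexicographically. If $Z_i$ were a μ-variable, they would decrease infinitely often, which is impossible. Thus all our letters are admitted and (S) holds.

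*Condition (A).* Suppose ψ = βU<sup>≥1</sup>γ is postponed forever along a branch. Its signature is then constant, say α, from some node t on, and the branch avoids $\gamma^\alpha$ from t on. Since $t\in\psi^\alpha$, such branches through t form a null set. There are only countably many t.

*Condition (P) and the one-step condition for G.* Let ψ = G<sup>>0</sup>γ belong to $\Gamma_t$. Among t and the nodes reachable from it through children in $N_\psi$, choose t′ with least signature α for ψ.

With positive probability, a branch from t′ stays in $\gamma^\alpha$. Almost every such branch stays in $\psi^\alpha$, because those passing through any fixed node outside $\psi^\alpha$ form a null set. Along a branch that stays in $\psi^\alpha$, all signatures of ψ are at most α. By induction and minimality, every node after t′ on this branch lies in $N_\psi$ and has signature exactly α. So, with positive probability, all nodes after t lie in $N_\psi$. This gives both conditions.

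The remaining one-step conditions hold by construction. ∎

## 6. Proofs of Theorems 1 and 2

For the lower bounds, translate CTL into PμTL, using X<sup>>0</sup> and X<sup>≥1</sup> as its next operators. CTL satisfiability is EXPTIME-hard, and CTL has the finite model property. It remains to prove the upper bounds.

### 6.1 The system for a non-recurrent formula

Let χ be non-recurrent, of size n. Its *shell* consists of the occurrences of non-core subformulas. Its *tips* are the maximal occurrences of core subformulas. The shell contains no fixpoint, so all shell occurrences and tips are closed.

The *goal* of a temporal shell occurrence is the argument of X, the right argument of U, or the left argument of R. The other argument of U or R is its *invariant*. By non-recurrence, every invariant is a tip.

Apply Proposition 7 to the tips. We decorate each node of a run with a set B of occurrences *begun* there. We also give each temporal shell occurrence σ a status: idle, open, won or lost. The root is treated as having a parent at which all statuses are idle. The rules are as follows.

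1. An occurrence σ is *in play* if σ ∈ B or σ is open at the parent. If it is not in play, it keeps its status from the parent.
2. An X in play is open if it belongs to B, and is won or lost otherwise. A U or R in play is open, won or lost. An occurrence *succeeds* at a node if it is in play and won there.
3. B consists exactly of: χ, if the node is the root; both conjuncts of each shell conjunction in B; one disjunct of each shell disjunction in B; and the goals of the occurrences that succeed at the node.
4. Γ contains every tip in B, the invariant of every open U or R, and the invariant of every R that succeeds at the node.

By induction from χ downwards, **each occurrence is begun at most once on each branch**.

The *history* of a node lists the triples (state, B, statuses) at the nodes with B ≠ ∅ on the path from the root to that node, inclusive. It has O(n) entries.

The new system has as states the pairs (triple, history) obtainable under these rules. Its successor relation follows the rules for non-root nodes. A distribution on successors is allowed if its projection is allowed in the system of Proposition 7. Acceptance data are inherited through this projection. The system is linear and has $2^{\mathrm{poly}(n)}$ states and polynomial width.

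Colour a state by its statuses and its history. Colours are eventually constant on every path. A colour *wins* σ if σ is won in it, or if σ is an R and is open in it. A branch wins σ if its final colour does.

For each history h, and each temporal shell occurrence σ begun in its last entry, impose a threshold constraint. Its threshold ∼p is that of σ, and

$$H=\{\text{colours whose history has prefix }h\},\qquad W=\{\text{colours in }H\text{ that win }\sigma\}.$$

There are $2^{\mathrm{poly}(n)}$ constraints.

Call a node with history h and B ≠ ∅ an *h-node*. The h-nodes form an antichain and all have the same label. The final colour of a branch is in H iff the branch passes through an h-node. Thus the constraint says:

> If there are h-nodes, then the probability of winning σ from an h-node, averaged with weights proportional to the probabilities of reaching these nodes, is ∼p.

**Lemma 8.** χ is satisfiable iff there is a solution from some state that obeys the rules for the root.

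*Proof.* Suppose χ has a model. Unfold it, label it by Proposition 7(b), and decorate it so that only true formulas are begun. For a disjunction, choose a true disjunct. Resolve occurrences in play as follows.

- An X that is open at the parent is won if its goal holds, and lost otherwise.
- A U is won if its goal holds. Otherwise it is open if its path formula has positive probability from the current node, and lost if not.
- An R is lost if its invariant fails. Otherwise it is won if its goal holds, and open if not.

These choices obey the rules. From a node where σ is begun, the probability of winning σ equals that of its path formula, and so is ∼p. Averaging gives the constraints.

Conversely, let T be a solution. We turn its averaged guarantees into guarantees at each node. For each history h occurring in T, let $o_h$ be the weighted average of the outcomes of the subtrees at h-nodes. By downward induction on the length of h, we construct an accepting run $T_h$ with outcome $o_h$ whose root has the label of the h-nodes.

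Take the subtree at each h-node. In it, replace the subtree at every h′-node by $T_{h'}$, for all one-entry extensions h′ of h. Mix the resulting runs, with weights proportional to the probabilities of the h-nodes. This mixture is $T_h$, and it is accepting by Lemma 1.

Every such h′-node of T lies below an h-node. So the replacements change the unnormalized weighted sum of outcomes by

$$\sum_{h'}\ \sum_{t\text{ an }h'\text{-node}}\Pr(t)\,\big(o_{h'}-o(T|_t)\big)=0,$$

where $T|_t$ is the subtree at t. Hence $T_h$ has outcome $o_h$.

Let $h_0$ be the history of the root. In $T_{h_0}$, every h-node is the root of a copy of $T_h$. Therefore, at *every* node where a temporal shell occurrence σ is begun, the probability of winning σ is ∼p.

We now show, by induction from the tips upwards, that every begun occurrence is true in $T_{h_0}$. Tips and required invariants are true by rule 4 and Proposition 7(a). The Boolean cases follow from rule 3. For temporal σ, the rules and the induction hypothesis show that every winning branch from the node where σ is begun satisfies its path formula. So σ is true there. In particular, χ holds at the root. ∎

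Applying Proposition 6 to each possible root state decides satisfiability in time $2^{\mathrm{poly}(n)}$.

### 6.2 Finite satisfiability

In a finite chain, almost every path enters a bottom strongly connected component and visits all of its states. This gives the following equivalences on finite chains, for arbitrary interpretations of β and γ. The second is from [1].

$$\begin{aligned}
\beta\,\mathsf R^{\sim p}\gamma&\equiv\gamma\ \mathsf U^{\sim p}\big((\beta\wedge\gamma)\vee\nu Z.(\gamma\wedge \mathsf X^{\ge1}Z)\big),\\
\beta\,\mathsf U^{\ge1}\gamma&\equiv\nu Z.\Big(\gamma\vee\big(\beta\wedge \mathsf X^{\ge1}Z\wedge\mu Z'.(\gamma\vee \mathsf X^{>0}Z')\big)\Big).
\end{aligned}\tag{4}$$

Use the first to remove every R. Then use the second and (3) to remove every U from the tips. Only core formulas are duplicated. So the resulting formula χ′ is non-recurrent, has a shell of linear size, and has linear size with sharing. It is equivalent to χ on finite chains.

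Build the instance of Section 6.1 for χ′, but mark only the states with no open status. After such a state nothing is begun and no status changes. Also r = s = 0, so the instance is simple.

Suppose χ′ has a finite model, and decorate its unfolding as in Lemma 8. A U stays open only at states from which its goal is reachable but does not yet hold. In a finite chain this almost surely lasts a finite time. Each occurrence is begun at most once, so almost every branch is eventually marked forever. Hence there is a solution.

Conversely, if there is a solution, Proposition 6 gives a regular one. In the construction of $T_h$, isomorphic subtrees give isomorphic summands, which we merge. All mixtures are then finite, and each $T_h$ is regular. Identifying isomorphic subtrees of $T_{h_0}$ gives a finite model of χ′, and thus of χ. This completes the proof of Theorem 1. ∎

### 6.3 Proof of Theorem 2

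By Proposition 7, a closed core formula χ is satisfiable iff some state with χ ∈ Γ has an accepting run. Proposition 5 decides this in exponential time and does not require linearity.

For finite satisfiability, first remove U and R using (3) and (4). Then r = s = 0, so an accepting run can be chosen regular, and it yields a finite model. ∎

## 7. Proof of Theorem 3

State formulas of this logic are Boolean combinations of propositions and formulas Qψ. Here Q is one of ∃, ∀, P<sup>>0</sup>, P<sup>=1</sup>, and ψ is an LTL formula over state formulas. The quantifiers ∃ and ∀ range over paths whose steps have positive probability. The lower bound is that of CTL\* [22].

Let χ have size n. A *type* assigns truth values to the propositions and quantified subformulas of χ. Each path formula can be read as an LTL formula over types. A type *claims* Qψ if it makes Qψ true. Otherwise it claims the dual quantifier applied to ¬ψ. If a tree is labelled by types and all claims hold of its type sequences, then the types are correct, by induction on subformulas.

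**Universal claims.** Let $\Theta_\forall$ be the conjunction of the LTL formulas G("the type claims ∀ψ" → ψ). Define $\Theta_1$ in the same way for P<sup>=1</sup>. The ∀-claims hold iff every branch satisfies $\Theta_\forall$. There are countably many nodes, each of positive probability, so the P<sup>=1</sup>-claims hold iff almost every branch satisfies $\Theta_1$.

Call the other claims *existential*. Take deterministic parity automata for $\Theta_\forall$, for $\Theta_1$, and for the path formula of each possible existential claim. They have $2^{2^{\mathrm{poly}(n)}}$ states and $2^{\mathrm{poly}(n)}$ priorities.

**Existential claims.** Tracking a set of automaton states would cost a third exponential. Since children can be split, it suffices to track one.

A *token* is a triple consisting of an existential claim, a state of its automaton, and a flag "new" or "old". Each node holds at most one token. A node of type a *emits*:

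- for each existential claim of a, a new token with the automaton state reached by reading a from the initial state;
- if it holds a token, that token with its automaton state updated by a and its flag set to old.

Each child holds either nothing or a token emitted by its parent. Each emitted token must be held by children of positive total probability.

A system state records the type, the token if any, and the states of the automata for $\Theta_\forall$ and $\Theta_1$. Put M = V. Let $\Omega_1$ express $\Theta_1$. Let $N_1$ consist of the states holding an old token of a P<sup>>0</sup>-claim. Then (1) holds.

Every branch must satisfy $\Theta_\forall$ and the following *token condition*: if eventually all nodes hold old tokens, then the automaton states in these tokens satisfy their parity condition. This is a conjunction of two parity conditions, hence a Streett condition with $2^{\mathrm{poly}(n)}$ pairs. Adding the standard index appearance record to the states converts it into one parity condition $\Omega_0$.

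The system has $2^{2^{\mathrm{poly}(n)}}$ states and width $2^{\mathrm{poly}(n)}$. We ask for an accepting run from a state whose type makes χ true, which holds no token, and whose automata are in their initial states. Proposition 5 decides this in doubly exponential time.

**An accepting run is a model.** The universal claims hold by (S) and (A). For an existential claim, follow its token forever. Every branch obtained in this way satisfies the path formula, by the token condition. For a P<sup>>0</sup>-claim, these branches have positive probability by (P).

**A model gives an accepting run.** Unfold the model and label it with the true types. For each node and each of its existential claims, choose a closed set K of branches from that node satisfying the path formula. For ∃, take a single branch. For P<sup>>0</sup>, take a closed set of positive probability, and remove all branches through nodes below which this set is null. The result is still closed and has the same probability.

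Build a run from copies of model nodes, associating each token with its set K. At a node of depth k, split each child into one copy without a token and one copy for each emitted token whose set K has a branch through that child. If one of these copies holds the old token, give it the fraction $1-2^{-k-1}$ of the child's probability. Divide the remaining probability equally among the other copies. Every emitted token is then held by some child.

Splitting changes neither the set of type sequences nor their distribution, so the requirements on $\Theta_\forall$ and $\Theta_1$ hold. A branch that carries a token forever projects into its closed set K. So the token condition holds.

Finally, consider a copy of a node t that holds a P<sup>>0</sup>-token. The probability of keeping this token forever is at least

$$\Pr(K\mid t)\prod_{k\ge0}(1-2^{-k-1})>0.$$

This gives (P), and the run is accepting. ∎
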